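\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\liei}{\mathfrak{i}}
\newcommand{\liej}{\mathfrak{j}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cox}{Cox}
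\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Div}{div}

\title[Finite generation for unipotent group actions]{Finite generation for unipotent group actions and applications to loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a unipotent group acts on a factorial complex affine variety, the quotient carries a natural volume form. We show that the invariants form a finitely generated algebra with rational singularities precisely when bounds on finitely many of them cut out regions of finite volume. We deduce a sufficient condition for finite generation which, like the Hilbert--Mumford criterion, asks that a given point lie in the interior of a convex set. The main application extends the theorems of Had\v{z}iev and Grosshans to loop groups: for any simple group $G$, the unipotent radical of the automorphism group of any $G$-bundle on the projective line has finitely generated invariants on the Cox ring of any product of spherical Schubert varieties in affine Grassmannians at distinct points. These graded unipotent groups therefore have projective quotients for every ample linearisation, with no condition on stabilisers or characters. The simplest case, for $\SL_2$, is the theorem of Castravet--Tevelev and Mukai on Nagata's actions. We also apply the method to invariant jet differentials of order four.
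\end{abstract}

\maketitle

Geometric invariant theory (GIT) for a complex reductive group rests on Hilbert's theorem that algebras of invariants are finitely generated. By Boutot's theorem \cite{Bou} the quotients also inherit rational singularities. For unipotent groups finite generation can fail, as Nagata showed \cite{Nag}, and Tevelev \cite{Tev} has recently shown that it can fail for a linear action of $(\CC^+)^2$. One would therefore like to recognise the actions for which these two classical theorems remain true.

B\'erczi, Doran, Hawes and Kirwan \cite{BDHK}, building on \cite{DK}, obtain part of the algebra of invariants when the unipotent group $U$ is graded, that is, has an extension $\hat U=U\rtimes\CC^*$ in which $\CC^*$ acts on the Lie algebra of $U$ with positive weights. Under a condition on stabilisers, they prove finite generation of the $\hat U$-invariants once the linearisation is twisted by a character close to an extreme weight. It follows that certain localisations of the algebra of $U$-invariants are finitely generated. The theory now has relative and intrinsic versions \cite{HHJ,CM}. It does not control the whole algebra of $U$-invariants, which is what one needs in order to vary the linearisation freely.

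Positive results on the whole algebra are scarce. Had\v{z}iev \cite{Had} and Grosshans \cite{Gr} treat the unipotent radical of a parabolic subgroup of a reductive group $G$, acting on a $G$-variety; this includes Weitzenb\"ock's theorem on linear actions of $\CC^+$. Castravet--Tevelev \cite{CT} and Mukai \cite{Muk} treat certain actions of vector groups of Nagata's type. In this paper we give a method for passing from a localisation to the whole algebra, and use it to prove a theorem which contains the results of Had\v{z}iev and Grosshans together with the main infinite family in \cite{CT}.

We work over $\CC$, and call an algebra \emph{good} if it is finitely generated and its spectrum has rational singularities. Let a unipotent group $U$ act on a factorial affine variety $W$. Up to a unit, the field of invariants has a unique differential form $\Omega$ of top degree whose pull-back to $W$ has no zeros or poles in codimension one. For a linear action which is free in codimension one, $\Omega$ is the contraction of the standard volume form with a basis of the Lie algebra of $U$. It defines a measure $|\Omega|^2$ on any birational model of the quotient.

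\begin{theorem}\label{thm:volume}
The following conditions on $R=\OO(W)^U$ are equivalent.
\begin{enumerate}
\item[(i)] $R$ is finitely generated and $\Spec R$ has rational singularities.
\item[(ii)] There are $f_1,\dots,f_r\in R$ such that, for every $c>0$, the region $\max|f_i|\le c$ in the quotient has finite volume for $|\Omega|^2$.
\item[(iii)] There are $f_1,\dots,f_r\in R$ such that $\Omega$ has no pole along any divisorial valuation which is non-negative on $f_1,\dots,f_r$.
\end{enumerate}
When they hold, $R$ is Gorenstein.
\end{theorem}

The $f_i$ need not generate $R$, and this makes the conditions usable. For example, suppose that we have a chain
\begin{equation}\label{eq:chain}
R=R_0\supset R_1\supset\dots\supset R_d=\CC
\end{equation}
in which $R_j$ is the kernel of a nonzero locally nilpotent derivation $e_j$ of $R_{j-1}$. For a linear action such a chain always exists: enlarge $U$, one dimension at a time, to a maximal unipotent group of affine transformations. The \emph{string} of $f\in R\setminus\{0\}$ is $\str(f)=(m_1,\dots,m_d)$, where $m_1$ is maximal with $e_1^{m_1}f\ne0$, then $m_2$ is maximal with $e_2^{m_2}e_1^{m_1}f\neq0$, and so on.

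\begin{theorem}\label{thm:convex}
If $(1,\dots,1)$ lies in the interior of the convex cone in $\RR^d$ spanned by the strings of invariants, then $R$ is good.
\end{theorem}

Thus finitely many invariants in the right position certify that the whole algebra is finitely generated. The conclusion can fail when $(1,\dots,1)$ is on the boundary of the cone (Remark \ref{rem:sharp}).

To state the main theorem, let $G$ be a simply connected simple group with Borel subgroup $B=TN$, and let $\lambda$ be a dominant real coweight. Let $U(\lambda)\subset N(\CC[t])$ be the unipotent group with Lie algebra
\[
\lieu(\lambda)=\bigoplus_{\alpha>0}\ \bigoplus_{0\le l<\alpha(\lambda)}\lieg_\alpha\,t^l .
\]
It is graded by any regular dominant one-parameter subgroup of $T$. For small $\lambda$ we get the unipotent radicals of the standard parabolic subgroups of $G$, and the unipotent radical of the automorphism group of any $G$-bundle on $\PP^1$ is of the form $U(\lambda)$.

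Let $z_0,z_1,\dots,z_n\in\CC$ be distinct, and let $\mu_1,\dots,\mu_n$ be nonzero dominant coweights of the adjoint group $G_{\rm ad}$. Let $X_i$ be the $G(\CC[[t-z_i]])$-orbit of $(t-z_i)^{\mu_i}$ in the affine Grassmannian $G_{\rm ad}(\CC((t-z_i)))/G_{\rm ad}(\CC[[t-z_i]])$. Its closure $\overline X_i$ is a projective variety, called a spherical Schubert variety. The group $G(\CC[t])$ acts on $\overline X_i$ and on its Cox ring
\[
\Cox(\overline X_i)=\bigoplus_{L\in\Pic X_i}H^0(X_i,L)
\]
through Taylor expansion at $z_i$. If $\mu_i$ is minuscule then $X_i$ is a compact Hermitian symmetric space, its Cox ring is its homogeneous coordinate ring, and the action is through evaluation at $z_i$.

\begin{theorem}\label{mainthm}
Let $Y$ be any affine $G$-variety, with $U(\lambda)$ acting through evaluation at $z_0$. Then, for all choices of $G$, $\lambda$, $n$, the points $z_i$ and the coweights $\mu_i$, the algebra
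\[
\bigl(\OO(Y)\otimes\Cox(\overline X_1)\otimes\dots\otimes\Cox(\overline X_n)\bigr)^{U(\lambda)}
\]
is finitely generated. If $Y$ has rational singularities then this algebra is good.
\end{theorem}

The case $n=0$ is the Had\v{z}iev--Grosshans theorem for $G$. For GIT we obtain the following.

\begin{corollary}\label{cor:git}
Let $\mathcal E$ be a principal $G$-bundle on $\PP^1$, and let $H$ be a closed subgroup of $\Aut(\mathcal E)$ with the same unipotent radical. Let $Y$ be a normal projective $G$-variety. For every $H$-linearised ample line bundle $L$ on $Z=Y\times\overline X_1\times\dots\times\overline X_n$, the algebra $\bigoplus_{m\ge0}H^0(Z,L^{\otimes m})^H$ is finitely generated. In particular the enveloping quotient of $Z$ by $H$ is projective.
\end{corollary}

\noindent{\bf Example:}
Fix real numbers $\lambda_1\ge\dots\ge\lambda_r$. Let $U$ be the group of upper unitriangular $r\times r$ matrices $u(t)$ whose $(a,b)$ entry, for $a<b$, is a polynomial of degree less than $\lambda_a-\lambda_b$. Let $V_0$ be any representation of $\SL_r$, and let each of $V_1,\dots,V_n$ be $\CC^r$ or its dual. By Theorem \ref{mainthm} the linear action
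\[
u\cdot(v_0,\dots,v_n)=(u(z_0)v_0,\dots,u(z_n)v_n)
\]
on $V_0\oplus\dots\oplus V_n$ has finitely generated invariants. For $r=2$ and $V_0=0$ this is Nagata's action attached to points on a rational normal curve, where the result is due to Castravet and Tevelev \cite{CT}, and for $\dim U=2$ also to Mukai \cite{Muk}. As $r$ grows we obtain groups of arbitrarily large nilpotency class.

\begin{rem}
Theorem \ref{thm:volume} characterises finite generation together with rational singularities, and not finite generation alone. Theorem \ref{mainthm} allows an arbitrary $G$-variety at one point only; we do not know whether this can be allowed at every point.
\end{rem}

The proofs draw on several earlier ideas. Theorem \ref{thm:volume} rests on \cite{BCHM}, used as in the proof that divisorial algebras on log terminal varieties are finitely generated (see \cite{Kol,CU}). It is close in spirit to the description of varieties of Fano type by their Cox rings \cite{GOST}. Strings are modelled on Littelmann's parametrisation \cite{Lit}, and the role of $(1,\dots,1)$ recalls that of squarefree initial terms in Knutson's work on Frobenius splitting \cite{Kn}. For Theorem \ref{mainthm} we construct a single invariant, the determinant of a bilinear form on the conormal spaces to the orbits. This form comes from the trigonometric $r$-matrix \cite{BD}. The induction which controls it resembles Deodhar's decomposition \cite{Deo} and the Poisson--Ore extensions of \cite{GY}; compare also the results of \cite{KS} on Richardson varieties.

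The paper is organised as follows. Theorem \ref{thm:volume} is proved in \S1. In \S2 we study one-dimensional quotients and prove Theorem \ref{thm:convex}. Theorem \ref{mainthm} is proved in \S3 and Corollary \ref{cor:git} in \S4, while \S5 treats jet differentials.

\section{Volume forms and finite generation}

Let $S=\OO(W)$ be a finitely generated factorial domain. A subalgebra $R\subseteq S$ is \emph{factorially closed} if it contains every factor in $S$ of each of its nonzero elements. Then $R$ is factorial and its primes are primes of $S$. Kernels of locally nilpotent derivations of domains are factorially closed \cite[Chapter 1]{Fr}, and hence so are $S^U$ and the algebras in \eqref{eq:chain}. In this section $R$ is any factorially closed subalgebra of $S$, and $K$ is its field of fractions, of transcendence degree $d$.

\begin{defn}
A \emph{divisorial valuation} of $K$ is the order of vanishing $v$ along a prime divisor on a normal model of $K$. An \emph{$m$-canonical form} on $K$ is a nonzero element $\eta$ of $(\Omega^d_{K/\CC})^{\otimes m}$, where $m\geq 1$. We write $v(\eta)$ for its order along the divisor, and put
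\[
\ld(v,\eta)=1+v(\eta)/m.
\]
We call $\eta$ \emph{logarithmic} if $\ld(v,\eta)\ge0$ for every divisorial valuation $v$.
\end{defn}

\begin{lemma}\label{lem:basic}
For a prime $p$ of $R$ let $v_p$ be the corresponding valuation of $K$.
\begin{enumerate}
\item The valuation $v_p$ is divisorial.
\item Let $R'\supseteq R$ be factorially closed in $S$. A $d$-form $\omega$ on $K$ with $v_p(\omega)=0$ pulls back to a regular $d$-form on $\Spec R'_{(p)}$ which is nonzero at the closed point.
\item There is a nonzero $h\in R$ such that $R[1/h]$ is finitely generated and smooth.
\item There is a $d$-form $\Omega$ on $K$, unique up to a unit of $R$, with $v_p(\Omega)=0$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The valuation $v_p$ is a nontrivial restriction of a divisorial valuation of $\CC(W)$, so it is divisorial by Abhyankar's inequality.

(2) Up to a unit of $R_{(p)}$ we have $\omega=dp\wedge dy_2\wedge\dots\wedge dy_d$, where the $y_j$ lift a transcendence basis of the residue field. In $R'_{(p)}$ the element $p$ is still a uniformiser, and the residues of the $y_j$ are still algebraically independent.

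(3) Choose a finitely generated $Q\subseteq R$ with field of fractions $K$. By generic freeness there is a nonzero $h\in Q$ such that $Q[1/h]$ is smooth and $S[1/h]$ is free over it. Then $K\cap S[1/h]=Q[1/h]$, so $R[1/h]=Q[1/h]$.

(4) By (3) a nonzero $d$-form has nonzero order at only finitely many $v_p$, and we can correct it by a product of powers of primes.
\end{proof}

We call $\Omega$ the \emph{volume form} of $R$. If $R=S^U$, the divisor of the pull-back of $\Omega$ to $W$ is $U$-invariant. The ideal of any component contains a nonzero invariant, so is generated by a prime of $R$. By (2) the divisor is therefore zero, and $\Omega$ is the form described in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
The proof applies to any factorially closed $R$. Conditions (ii) and (iii) persist when we enlarge the set of $f_i$. So we may assume that the $f_i$ include $h$, the numerators of generators of $R[1/h]$, and, for each prime $p\mid h$, elements whose classes form a transcendence basis of $R/pR$. Let $Q\subseteq R$ be the normalisation of $\CC[f_1,\dots,f_r]$. Then $Q[1/h]=R[1/h]$, and every $v_p$ is the valuation of a prime divisor on $\Spec Q$. Choose a projective resolution $\widetilde Z\to\Spec Q$ on which the exceptional locus and the zeros of $h$ together form a divisor with simple normal crossings.

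The map $(f_1,\dots,f_r):\widetilde Z\to\CC^r$ is proper, and a rational form of top degree on a manifold is locally square integrable if and only if it is regular. So (ii) says that $\Omega$ is regular on $\widetilde Z$. The valuations in (iii) are those with a centre on $\widetilde Z$, so (iii) says the same.

Suppose that this holds. Let $E$ be the sum of the prime divisors on $\widetilde Z$ whose valuations are not of the form $v_p$. Each is exceptional or lies in $\{h=0\}$, so $E$ has simple normal crossings, and
\[
\OO(\widetilde Z\setminus E)=\bigcap_pR_{(p)}=R .
\]
The divisor $\Div\Omega$ is effective and supported on $E$. Hence $D=\Div\Omega+\frac12E$ is effective with support exactly $E$, and $R$ is the union of the spaces $H^0(\widetilde Z,\lfloor mD\rfloor)\subseteq K$. By \cite[Theorem 1.2]{BCHM}, if a Kawamata log terminal pair with rational boundary is projective over an affine variety and its log canonical divisor is relatively big, then its log canonical algebra is finitely generated. This applies to $(\widetilde Z,\frac12E)$ over $\Spec Q$, bigness being automatic for a birational morphism. So $\bigoplus_mH^0(\widetilde Z,\lfloor mD\rfloor)$ is finitely generated, and so is its homomorphic image $R$.

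Now $\Omega$ generates the canonical sheaf of $\Spec R$, and by (iii) it is regular on a resolution. Thus $\Spec R$ has canonical singularities of index one, and these are rational and Gorenstein \cite[Theorems 5.10 and 5.22]{KM}.

Conversely, if (i) holds, take the $f_i$ to generate $R$. The form $\Omega$ is regular on the smooth locus of $\Spec R$, and so it is regular on a resolution \cite[Theorem 5.10]{KM}. This gives (iii).
\end{proof}

We will also need the transfer principle in the following form.

\begin{lemma}\label{lem:transfer}
Let $U\to G$ be a homomorphism to a connected reductive group with maximal unipotent subgroup $N$, and let $S'$ be a domain with a rational $U$-action. Suppose that $(\OO(G/N)\otimes S')^U$ is good. Then $(\OO(Y)\otimes S')^U$ is finitely generated for every affine $G$-variety $Y$, and it is good if $Y$ has rational singularities.
\end{lemma}

\begin{proof}
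The group $G$ acts on $C=(\OO(G)\otimes S')^U$ by right translation, and $C^N$ is good. The $G$-span of a set of generators of $C^N$ generates $C$, and $\Spec C$ has rational singularities because $\Spec C^N$ does \cite{Pop}. Now apply the theorems of Hilbert and Boutot to $(\OO(Y)\otimes C)^G\cong(\OO(Y)\otimes S')^U$.
\end{proof}

\section{Actions of $\CC^+$ and logarithmic forms}

The next result passes from one localisation to the whole algebra.

\begin{prop}\label{prop:test}
Let $R\subseteq S$ be factorially closed, with volume form $\Omega$. Suppose that, for some nonzero $F\in R$ and some $m\geq1$, the algebra $R[1/F]$ is good and $\Omega^{\otimes m}/F$ is logarithmic. Then $R$ is good.
\end{prop}

\begin{proof}
Choose $f_1,\dots,f_r\in R$ which together with $1/F$ generate $R[1/F]$. Let $v$ be a divisorial valuation which is non-negative on $F,f_1,\dots,f_r$. If $v(F)>0$, then
\[
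1+v(\Omega)=\ld(v,\Omega^{\otimes m}/F)+v(F)/m>0,
\]
so the integer $v(\Omega)$ is non-negative. If $v(F)=0$, then $v$ has a centre on $\Spec R[1/F]$, which has rational singularities, so again $v(\Omega)\ge0$. Thus condition (iii) of Theorem \ref{thm:volume} holds.
\end{proof}

Logarithmic forms can be built one variable at a time. If $\eta=g\,\omega^{\otimes m}$ is an $m$-canonical form on $K$ and $y$ is transcendental over $K$, write $\eta\,(dy)^m$ for the form $g\,(\omega\wedge dy)^{\otimes m}$ on $K(y)$.

\begin{lemma}\label{lem:onevar}
If $\eta$ is a logarithmic $m$-canonical form on $K$ and $P\in K[y]$ is monic of degree $m$, then $\eta\,(dy)^m/P$ is logarithmic on $K(y)$.
\end{lemma}

\begin{proof}
A finite extension of fields multiplies $\ld$ by the ramification index, so a form is logarithmic if and only if its pull-back to a finite extension is. We may therefore assume that $P=\prod_j(y-c_j)$ with $c_j\in K$. Then $\ld(v,\eta(dy)^m/P)$ is the average of the numbers $\ld(v,\eta(dy)^m/(y-c_j)^m)$. After translating $y$, it is enough to treat $P=y^m$.

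On a smooth projective model where the divisor of an $m$-canonical form has simple normal crossings, the form is logarithmic if and only if its poles have order at most $m$ \cite[Corollary 2.31]{KM}. The product of such a model for $\eta$ with $\PP^1$ is such a model for $\eta\,(dy/y)^m$, and the two new poles have order $m$.
\end{proof}

Recall the slice theorem \cite[Chapter 1]{Fr}. If $e$ is a nonzero locally nilpotent derivation of a domain $C$, there is $f\in C$ with $ef\neq0=e^2f$. The element $y=f/ef$ then satisfies $ey=1$, and $C[1/ef]$ is the polynomial ring in $y$ over $(\ker e)[1/ef]$.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $K_j$ and $\Omega_j$ be the field of fractions and the volume form of $R_j$. Choose $y_j$ as in the slice theorem, so that $e_jy_j=1$ and $R_{j-1}\subseteq K_j[y_j]$. Write $\Omega_{j-1}=\gamma_j\,dy_j\wedge\Omega_j$ with $\gamma_j\in K_{j-1}$.

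We claim that $\gamma_j\in R_{j-1}$. Let $p$ be a prime of $R_{j-1}$. If $p\notin R_j$, then $v_p$ is trivial on $K_j$ and comes from a closed point of $\Spec K_j[y_j]$; there $dy_j\wedge\Omega_j$ has order zero, so $v_p(\gamma_j)=0$. If $p\in R_j$, then the contraction $\gamma_j\Omega_j$ of $\Omega_{j-1}$ with $e_j$ is regular at $p$, so $v_p(\gamma_j)\ge0$ by Lemma \ref{lem:basic}(2). This proves the claim, and so
\[
\Omega=\gamma\,dy_1\wedge\dots\wedge dy_d\qquad\text{with }\gamma\in R.
\]

Suppose that $\str(F)=(m,\dots,m)$. Then $F$ is a monic polynomial of degree $m$ in $y_1$ over $K_1$, multiplied by the element $e_1^mF/m!$ of $R_1$, whose string is again constant. By Lemma \ref{lem:onevar} and induction, $(dy_1\wedge\dots\wedge dy_d)^{\otimes m}/F=\Omega^{\otimes m}/\gamma^mF$ is logarithmic.

Finally, $\str(fg)=\str(f)+\str(g)$ by the Leibniz rule. Let $h$ be as in Lemma \ref{lem:basic}(3). For large integers $k$ the vector $(k,\dots,k)-\str(h)$ lies in the cone spanned by the strings. It is then a non-negative rational combination of strings, so its product with some integer $l>0$ is the string of some $f\in R$. Hence $F=h^lf$ has string $(m,\dots,m)$ with $m=kl$. The algebra $R[1/\gamma^mF]$ is a localisation of $R[1/h]$, so Proposition \ref{prop:test} applies.
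\end{proof}

\begin{rem}\label{rem:sharp}
The word `interior' cannot be omitted. Take three general points on each side of the triangle $l_1l_2l_3=0$ in $\PP^2$, and call them $p_1,\dots,p_9$. The Cox ring $R$ of the blow-up is the algebra of invariants of a linear action of $(\CC^+)^6$ \cite{Nag,Muk2}. It is spanned by the elements $P(l_1,l_2,l_3)\prod x_i^{k_i}$ with $P$ homogeneous and $k_i\ge\deg P-\mathrm{mult}_{p_i}P$. It is not finitely generated, since the anticanonical class is nef but not semiample. Let $\xi_j$ be the product of the three $x_i$ with $l_j(p_i)=0$. For the derivations
\[
\frac{\partial}{\partial l_1},\quad\frac1{\xi_3}\frac{\partial}{\partial l_2},\quad\frac1{\xi_1\xi_2}\frac{\partial}{\partial l_3},\quad\frac{\partial}{\partial x_1},\ \dots,\ \frac{\partial}{\partial x_9},
\]
the invariant $l_1l_2l_3(\xi_1\xi_2\xi_3)^2$ has string $(1,\dots,1)$.
\end{rem}

\section{Actions of graded unipotent subgroups of loop groups}

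In this section we prove Theorem \ref{mainthm}. Write $U=U(\lambda)$ and $\lieu=\lieu(\lambda)$. Translations of $t$ preserve $U$, so we take $z_0=0$. Put
\[
X=G/B\times X_1\times\dots\times X_n,\qquad S=\OO(G/N)\otimes\Cox(\overline X_1)\otimes\dots\otimes\Cox(\overline X_n).
\]
By Lemma \ref{lem:transfer} it is enough to show that $R=S^U$ is good. We will construct an invariant to which Proposition \ref{prop:test} applies with $m=2$.

\subsection{Preliminary reductions}\label{subsec:red}
We use the following facts about affine Grassmannians; see \cite{Fal} and \cite[\S2]{Zhu}. The orbit $X_i$ is an iterated affine space bundle over a flag variety of $G$ of positive dimension, equivariantly for evaluation at $z_i$. The group $N(\CC[[t-z_i]])$ has a dense orbit in $X_i$. The closure $\overline X_i$ is normal and Gorenstein with rational singularities, it has Picard number one, and $\overline X_i\setminus X_i$ has codimension at least two.

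Since $\overline X_i$ is rational, it follows that it is a Fano variety with canonical singularities. The same is then true of $G/B\times\prod\overline X_i$, whose class group $\Pic X$ is free and whose Cox ring is $S$. The Cox ring of a variety of Fano type is finitely generated with log terminal singularities \cite{BCHM,GOST}, and a Cox ring graded by a free class group is factorial \cite{ADHL}. So $S$ is good and factorial. Outside a closed subset of codimension at least two, $W=\Spec S$ is a torsor over $X$ under the torus with character group $\Pic X$.

We are free to add further points $z_i$. Indeed the original algebra of invariants is the algebra of invariants of a torus acting on the new one, so it is good if the new one is. Let $\delta$ bound the degrees of the elements of $\lieu$. A nonzero $\xi\in\lieu$ vanishes at no more than $\delta$ of the $z_i$, so the zeros of its vector field on $X$ have codimension at least $n-\delta$. Taking $n>\delta+\dim\lieu$, we may assume that the open set $X'\subseteq X$ on which $U$ has trivial stabilisers has a complement of codimension at least two.

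\subsection{A chain of subgroups}
Choose a real coweight $\lambda_0$ with $-1<\alpha(\lambda_0)<0$ for all $\alpha>0$. For small $\epsilon>0$, choose a very general regular dominant coweight $\nu$ very close to $(1-\epsilon)(\lambda-\lambda_0)$, and put $\lambda_\sigma=\lambda_0+\sigma\nu$ for $\sigma\ge0$. For each root $\alpha>0$ and integer $l\ge0$ there is one time $\sigma>0$ at which $\alpha(\lambda_\sigma)=l$. This time is less than $1$ if and only if $l<\alpha(\lambda)$. These times are distinct; list them as $\sigma_1<\sigma_2<\cdots$, and put $\sigma_0=0$.

Let $(\ ,\ )$ be the Killing form. If $\sigma_k$ corresponds to $(\alpha,l)$, choose $e_k\in\lieg_\alpha t^l$ and $f_k\in\lieg_{-\alpha}t^{-l}$ with $(e_k,f_k)=1$. Put
\[
h_k=[e_k,f_k]\in\liet,\qquad c_k=\tfrac12\alpha(h_k)\neq0,\qquad\lieu_k=\langle e_1,\dots,e_k\rangle .
\]
Thus $\lieu=\lieu_\ell$, where $\ell=\dim U$.

At time $\sigma$ give $\lieg_\beta t^j$ the weight $\beta(\lambda_\sigma)-j$, where $\beta$ is a root or zero. Consider the subalgebra of $\lieg((t^{-1}))$ consisting of the series all of whose terms have positive weight. Call it $\liem_k$ when $\sigma=\sigma_k$, and $\liej_k$ when $\sigma_k<\sigma<\sigma_{k+1}$. For $k\geq1$ the weight zero part at time $\sigma_k$ is $\liet\oplus\CC e_k\oplus\CC f_k$. It normalises $\liem_k$, and
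\[
\liej_0=\lien^-\oplus t^{-1}\lieg[[t^{-1}]],\qquad\liej_{k-1}=\liem_k\oplus\CC f_k,\qquad\liej_k=\liem_k\oplus\CC e_k .
\]
With $\liei=\{\xi\in\lieg[t]:\xi(0)\in\lieb\}$ we have
\begin{equation}\label{eq:intersect}
\lieg((t^{-1}))=\liei\oplus\liej_0,\qquad\liei\cap\liej_k=\lieu_k,\qquad\liei\cap\liem_k=\lieu_{k-1}.
\end{equation}
So $\lieu_k$ is the Lie algebra of a unipotent group $U_k\subset N(\CC[t])$. This group preserves $\liej_k$ and $\liem_k$, and contains $U_{k-1}$ as a normal subgroup. For large $k$, polynomial interpolation shows that $U_k$ has the same orbits in $X$ as $N\times\prod_{i\geq1} N(\CC[[t-z_i]])$, so it has a dense orbit.

\subsection{A bilinear form on the cotangent bundle}
For $0\le i\le n$ put
\[
(\xi,\zeta)_i=\operatorname{Res}_{t=z_i}\,(\xi,\zeta)\,\frac{dt}{t}.
\]
Let $x=(x_0,\dots,x_n)\in X$. For $i\ge1$ let $\Lambda_i=\lieg[[t-z_i]]$, and let $\Lambda_{x_i}=\Ad_g\Lambda_i$ where $g$ represents $x_i$. Each of these lattices is its own annihilator for $(\ ,\ )_i$. The tangent space to $X_i$ at $x_i$ is $\Lambda_i/(\Lambda_i\cap\Lambda_{x_i})$, so the cotangent space is $\Lambda_{x_i}/(\Lambda_i\cap\Lambda_{x_i})$. The cotangent space to $G/B$ at $x_0$ is the nilradical $\lien_{x_0}$ of the corresponding Borel subalgebra. Thus a covector $a\in T_x^*X$ is represented by $a_0\in\lien_{x_0}$ and elements $a_i\in\Lambda_{x_i}$. Its value on the vector field of $\xi\in\lieg[t]$ is
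\begin{equation}\label{eq:pairing}
\langle a,\xi\rangle=\sum_{i=0}^n(a_i,\xi)_i .
\end{equation}

\begin{defn}
A \emph{lift} of $a$ is a $\lieg$-valued rational function $A(t)$, regular on $\CC\setminus\{z_1,\dots,z_n\}$, such that $A(0)-a_0\in\lieb$ and $A-a_i\in\Lambda_i$ for $1\le i\le n$.
\end{defn}

The lifts of $a$ form a coset of $\liei$. For a lift $A$ and a second covector $b\in T^*_xX$, define $\langle b,A\rangle$ by the formula \eqref{eq:pairing}. This is independent of the representatives $b_i$, because $\Lambda_i\cap\Lambda_{x_i}$ annihilates $\Lambda_i+\Lambda_{x_i}$. If $g\in N(\CC[t])$, then $\Ad_gA$ is a lift of $ga\in T^*_{gx}X$, and
\begin{equation}\label{eq:equiv}
\langle gb,\Ad_gA\rangle=\langle b,A\rangle .
\end{equation}

Regard rational functions as elements of $\lieg((t^{-1}))$ by expanding at infinity. By \eqref{eq:intersect} each $a$ has a unique lift $A_a\in\liej_0$. Put
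\[
\Pi(a,b)=\langle b,A_a\rangle .
\]
The function $A_a$ depends linearly on $a_0$ and on the principal parts of the $a_i$, which have bounded order. So $\Pi$ is a regular section of $TX\otimes TX$. Write $\lieu_k^\perp\subseteq T_x^*X$ for the annihilator of the vector fields of $\lieu_k$.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item If $a,b\in\lieu_k^\perp$ and $g\in U_k$, then $\Pi(ga,gb)=\Pi(a,b)$.
\item If $a,b\in\lieu_{k-1}^\perp$ and $g=\exp(\tau e_k)$, then
\[
\Pi(ga,gb)=\Pi(a,b)-\langle a,e_k\rangle\,\langle b,\tau h_k+c_k\tau^2e_k\rangle .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $f_k$ in $A_a$ is the constant term at infinity of $(A_a,e_k)$. By the residue theorem this is $\sum_i(A_a,e_k)_i$. Since $e_k\in\Lambda_i$ for $i\geq1$ and $e_k(0)\in\lien$, the sum equals $\langle a,e_k\rangle$. Starting from $A_a\in\liej_0$, we obtain by induction on $k$ that
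\begin{equation}\label{eq:position}
a\in\lieu_{k-1}^\perp\ \Longrightarrow\ A_a\in\langle a,e_k\rangle f_k+\liem_k,\qquad\quad a\in\lieu_k^\perp\ \Longrightarrow\ A_a\in\liej_k .
\end{equation}

(1) By \eqref{eq:position} both $A_{ga}$ and $\Ad_gA_a$ are lifts of $ga$ lying in $\liej_k$. They differ by an element of $\liei\cap\liej_k=\lieu_k$, on which $gb$ vanishes. Now use \eqref{eq:equiv}.

(2) We have $ga,gb\in\lieu_{k-1}^\perp$ and $\langle ga,e_k\rangle=\langle a,e_k\rangle$, while
\[
\Ad_gf_k=f_k+\tau h_k-c_k\tau^2e_k .
\]
Since $h_k,e_k\in\liei$, it follows from \eqref{eq:position} that
\[
A_{ga}-\Ad_gA_a+\langle a,e_k\rangle(\tau h_k-c_k\tau^2e_k)\ \in\ \liei\cap\liem_k=\lieu_{k-1}.
\]
Pair this with $gb$. The result follows from \eqref{eq:equiv} and the identity $\Ad_g^{-1}(\tau h_k-c_k\tau^2e_k)=\tau h_k+c_k\tau^2e_k$.
\end{proof}

\subsection{Determinants}
Let $K_k=\CC(X)^{U_k}$, and let $y_1,\dots,y_d$ be a transcendence basis of $K_k$. By Lemma \ref{lem:key}(1) the determinant $\Delta_k=\det(\Pi(dy_i,dy_j))$ lies in $K_k$.

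\begin{prop}\label{prop:log}
For every $k\geq0$ the determinant $\Delta_k$ is nonzero, and the form $\eta_k=(dy_1\wedge\dots\wedge dy_d)^{\otimes2}/\Delta_k$ on $K_k$ is logarithmic.
\end{prop}

\begin{proof}
The assertion does not depend on the transcendence basis. We use descending induction on $k$. For large $k$ we have $K_k=\CC$ and $\Delta_k=1$. If $K_{k-1}=K_k$ there is nothing to prove.

Otherwise apply the slice theorem to the derivation $e_k$ of $S^{U_{k-1}}$, choosing $f$ homogeneous for the grading by $\Pic X$. Since each $K_j$ consists of the ratios of homogeneous elements of $S^{U_j}$ of equal degree, we obtain $K_{k-1}=K_k(y)$ with $y(\exp(\tau e_k)x)=y(x)+\tau$. Compute $\Delta_{k-1}$ using $y_1,\dots,y_d,y$. The differentials of these functions are invariant under $\exp(\tau e_k)$, and they satisfy $\langle dy_i,e_k\rangle=0$ and $\langle dy,e_k\rangle=1$. By Lemma \ref{lem:key}(2), replacing $x$ by $\exp(\tau e_k)x$ changes only the last row of the matrix. The change is linear in $\tau$, apart from a term $-c_k\tau^2$ in the last entry. Hence
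\begin{equation}\label{eq:quadratic}
\Delta_{k-1}(\exp(\tau e_k)x)=\Delta_{k-1}(x)+\tau\,\Delta'(x)-c_k\tau^2\Delta_k(x)
\end{equation}
for some rational function $\Delta'$. So the element $\Delta_{k-1}$ of $K_k(y)$ equals $-c_k\Delta_kP$, where $P\in K_k[y]$ is monic of degree two. It is therefore nonzero, and $\eta_{k-1}=-c_k^{-1}\eta_k\,(dy)^2/P$ is logarithmic by Lemma \ref{lem:onevar}.
\end{proof}

Now let $k\le\ell$. Over $X'$ the spaces $\lieu_k^\perp$ form a vector bundle. Contraction with $e_1\wedge\dots\wedge e_k$ identifies the canonical bundle $\omega_X$ with its determinant. So the determinant of the restriction of $\Pi$ to $\lieu_k^\perp$ is a section of $\omega_X^{-2}$ over $X'$. It extends over $X$, because $X\setminus X'$ has codimension at least two. By Lemma \ref{lem:key}(1) it defines a homogeneous invariant
\[
\Theta_k\in S^{U_k}.
\]
At a general point the differentials of a transcendence basis of $K_k$ form a basis of $\lieu_k^\perp$, by Rosenlicht's theorem. So $\Theta_k\neq0$, and the pull-back of $\eta_k$ to $X'$ is the rational section $\Theta_k^{-1}$ of $(\det\lieu_k^\perp)^{\otimes2}$.

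\begin{prop}\label{prop:local}
For $0\le k\le\ell$ the algebra $S^{U_k}[1/\Theta_k]$ is good.
\end{prop}

\begin{proof}
We use ascending induction on $k$. The case $k=0$ holds because $S$ is good. Let $\theta_\tau$ be the pull-back of $\Theta_{k-1}$ by $\exp(\tau e_k)$. The identification $\omega_X\cong\det\lieu_{k-1}^\perp$ is $U_k$-equivariant. Moreover, if we extend a basis of $\lieu_k^\perp$ to a basis of $\lieu_{k-1}^\perp$ by a covector $a$ with $\langle a,e_k\rangle=1$, then the two bases give the same element of $\omega_X$ up to sign. So the computation of \eqref{eq:quadratic} gives
\[
\theta_\tau=\Theta_{k-1}+\tau\,\Theta'-c_k\tau^2\Theta_k\qquad\text{with }\Theta'\in S^{U_{k-1}}.
\]

Put $C=S^{U_{k-1}}[1/\Theta_k]$. Since $\theta_1-2\theta_0+\theta_{-1}=-2c_k\Theta_k$, the elements $\theta_{-1},\theta_0,\theta_1$ generate the unit ideal of $C$. Each $C[1/\theta_\tau]$ is isomorphic to the localisation of $S^{U_{k-1}}[1/\Theta_{k-1}]$ at $\Theta_k$, and so is good. Hence $C$ is good. The element $y=-\Theta'/(2c_k\Theta_k)$ of $C$ satisfies $e_ky=1$. By the slice theorem $C$ is the polynomial ring in $y$ over $S^{U_k}[1/\Theta_k]$, which is therefore good.
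\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
Put $\Theta=\Theta_\ell\in R$. By Propositions \ref{prop:test} and \ref{prop:local} it remains to show that $\Omega^{\otimes2}/\Theta$ is logarithmic, where $\Omega$ is the volume form of $R$.

Pulling back highest weight vectors from the flag varieties of \S\ref{subsec:red} gives homogeneous elements $s_1,\dots,s_q\in R$ whose degrees form a basis of $\Pic X$. The field of fractions of $R$ is the purely transcendental extension $K_\ell(s_1,\dots,s_q)$. By Proposition \ref{prop:log} and Lemma \ref{lem:onevar}, the form
\[
\eta=\eta_\ell\,(ds_1/s_1)^2\cdots(ds_q/s_q)^2
\]
on this field is logarithmic.

Let $\pi:W'\to X'$ be the restriction of the torsor to $X'$, so that $W\setminus W'$ has codimension at least two. Let $\mathcal N\subseteq T^*W'$ be the annihilator of $\lieu$. Restriction to the fibres of $\pi$ gives an exact sequence of vector bundles
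\[
0\to\pi^*\lieu^\perp\to\mathcal N\to\OO_{W'}^{\oplus q}\to0,
\]
in which the rational sections $ds_j/s_j$ of $\mathcal N$ map to a constant basis. So the pull-back of $\eta$ to $W'$ is the rational section $\pi^*\Theta^{-1}$ of $(\det\mathcal N)^{\otimes2}\cong\pi^*(\det\lieu^\perp)^{\otimes2}$. Multiplying by the function $\Theta$, we see that the pull-back of $\Theta\eta$ has no zeros or poles on $W'$. By Lemma \ref{lem:basic}(2) we have $v_p(\Theta\eta)=0$ for every prime $p$ of $R$. Hence $\Omega^{\otimes2}/\Theta$ is the product of $\eta$ with a unit of $R$. The units of the Cox ring $S$ are constant, so $\Omega^{\otimes2}/\Theta$ is logarithmic. \hfill$\Box$

\section{Automorphism groups of bundles on the projective line}

By Grothendieck's theorem every principal $G$-bundle $\mathcal E$ on $\PP^1$ is induced from $\OO(1)$ by a dominant one-parameter subgroup $\lambda$ of $T$. Trivialising $\OO(1)$ over $\CC$ embeds $\Aut(\mathcal E)$ in $G(\CC[t])$ as $Z_G(\lambda)\ltimes U$. Here the Lie algebra of the unipotent radical $U$ is spanned by the $\lieg_\alpha t^l$ with $\alpha(\lambda)>0$ and $0\le l\le\alpha(\lambda)$. Thus $U=U((1+\epsilon)\lambda)$ for small $\epsilon>0$. The variety $\prod\overline X_i$ parametrises the Hecke modifications of $\mathcal E$ at the points $z_i$ of types at most $\mu_i$.

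\begin{proof}[Proof of Corollary \ref{cor:git}]
Since $H^1(\overline X_i,\OO)=0$, the bundle $L$ is the external product of ample line bundles $L_Y$ on $Y$ and $L_i$ on $\overline X_i$. Since $G$ is simply connected and $Y$ is normal, $L_Y$ has a $G$-linearisation. Two linearisations of $L$ differ by a character, so the $U$-linearisation of $L$ is the product one. Let $\hat Y=\Spec\bigoplus_mH^0(Y,L_Y^{\otimes m})$. Then $\bigoplus_mH^0(Z,L^{\otimes m})^U$ is the algebra of invariants of a diagonalisable group acting on
\[
\bigl(\OO(\hat Y)\otimes\Cox(\overline X_1)\otimes\dots\otimes\Cox(\overline X_n)\bigr)^U,
\]
so it is finitely generated by Theorem \ref{mainthm}. The result follows on taking invariants of the reductive group $H/U$.
\end{proof}

\begin{rem}
The projective line cannot be replaced by an elliptic curve. Let $M$ be a line bundle of degree three on an elliptic curve $C$. The unipotent radical of the automorphism group of $M\oplus M^{-1}$ is $H^0(C,M^{\otimes2})\cong(\CC^+)^6$. Let it act on the sum of the fibres at nine general points $z_i$. By the residue theorem the annihilator of $H^0(C,M^{\otimes2})\subset\CC^9$ is $H^0(C,M^{-2}(\sum z_i))$. So this is Nagata's action attached to nine general points on a plane cubic, and its invariants are not finitely generated \cite{Muk2}.
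\end{rem}

\section{Jet differentials}

Let $J_k$ be the space of $k$-jets of holomorphic curves $(\CC,0)\to(\CC^n,0)$, and let $\UU_k$ be the group of $k$-jets of reparametrisations $t\mapsto t+O(t^2)$. The Demailly--Semple algebra $\OO(J_k)^{\UU_k}$ \cite{Dem} was a principal motivation for \cite{BDHK}, where its localisations at the components of the first derivative are shown to be finitely generated. For $k=n=4$ Merker \cite{Mer} found generators using Gr\"obner bases, and finite generation for all $n$ follows by polarisation. Proposition \ref{prop:test} gives a short proof, which also determines the singularities.

\begin{prop}
For every $n$ the algebra $\OO(J_4)^{\UU_4}$ is finitely generated and Gorenstein with rational singularities.
\end{prop}

\begin{proof}
Write a jet as the $n\times4$ matrix of its Taylor coefficients. Then $\UU_4$ acts on the right as a subgroup of the upper unitriangular group $N\subset\SL_4$. By Lemma \ref{lem:transfer} (with left and right exchanged) and Theorem \ref{thm:volume}, it is enough to show that $R=\OO(N^-\backslash\SL_4)^{\UU_4}$ is good.

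Let $s_1,s_2,s_3\in R$ be the leading principal minors. Where $s_1\neq0$, a unique reparametrisation makes the first row equal to $s_1t$. So $R[1/s_1]$ is the algebra of invariants of a maximal unipotent subgroup of $\mathrm{GL}_3$ acting on $\mathrm{GL}_3$, and is good.

Each coset in $N/\UU_4$ has a unique representative with rows
\[
t,\qquad t^2+at^3+ct^4,\qquad t^3+bt^4,\qquad t^4 .
\]
Left multiplication by the three simple root subgroups gives the derivations
\[
E_1=-(2\partial_a+3\partial_b+5a\,\partial_c),\qquad E_2=\partial_a+b\,\partial_c,\qquad E_3=\partial_b .
\]
By the standard presentation of the irreducible $\SL_4$-modules, a function $s_1^{m_1}s_2^{m_2}s_3^{m_3}P(a,b,c)$ with $m_i\geq0$ lies in $R$ if and only if $E_i^{m_i+1}P=0$ for each $i$. Put
\[
P_1=4c-5a^2,\qquad P_2=9c-9ab+b^2 .
\]
Then $P_1$ is killed by $E_1,E_2^3,E_3$, and $P_2$ is killed by $E_1^2,E_2,E_3^3$. So
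\[
F=s_1\cdot(s_2^2P_1)\cdot(s_1s_3^2P_2)
\]
is a multiple of $s_1$ in $R$, and $R[1/F]$ is good.

At a general point of the divisor $s_i=0$, the stabiliser in $N$ is an $N$-conjugate of a simple root subgroup. It meets $\UU_4$ trivially, because the superdiagonal of an element of $\UU_4$ is a multiple of $(1,2,3)$. So the action is free in codimension one, and $\Omega$ is obtained by contracting the invariant volume form of $N^-\backslash\SL_4$:
\[
\Omega=s_1s_2s_3\,ds_1\wedge ds_2\wedge ds_3\wedge da\wedge db\wedge dc .
\]
Since $4P_2-9P_1=(3a-2b)(15a-2b)$, the form $\Omega/F$ is a constant multiple of the wedge product of the logarithmic differentials of
\[
s_1,\quad s_2,\quad s_3,\quad 3a-2b,\quad 15a-2b,\quad P_1/P_2 .
\]
These six functions generate the field of fractions of $R$. So $\Omega/F$ is logarithmic by Lemma \ref{lem:onevar}, and Proposition \ref{prop:test} applies.
\end{proof}

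We have not been able to apply the criterion to jets of order five or more.

\end{document}
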